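\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eref}[1]{(\ref{e.#1})}
\newcommand{\tref}[1]{Theorem \ref{t.#1}}
\newcommand{\lref}[1]{Lemma \ref{l.#1}}
\newcommand{\pref}[1]{Proposition \ref{p.#1}}
\newcommand{\sref}[1]{Section \ref{s.#1}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\grad}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cone}{\mathcal{C}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp waiting times for the G-equation]{Sharp waiting times for the G-equation in space-time random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

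\begin{abstract}
Feldman showed that the G-equation in a bounded, incompressible, space-time stationary ergodic velocity field of small mean becomes coercive after a finite waiting time. This paper identifies the exact integrability needed: boundedness can be replaced by the Lorentz condition $L^{d+1,1}$, and by no weaker tail bound. A first moment suffices if a set of density zero is discarded. For fields bounded by $M$, it is enough that the space-time means be below the flame speed on a grid of relative mesh $(CM^2\log M)^{-1}$. The earlier criterion needed means below $cM^{1-d}$ and mesh $(CM^{5d+2})^{-1}$. When the means on all cubes of one size are controlled, the reachable set contains the expected ball up to an error of order $t^{1/3}$. Examples show that this mesh and this error are optimal.
\end{abstract}

\maketitle

\section{Introduction}

We study the G-equation
\begin{equation}\label{e.geqn}
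 u_t + V(t,x)\cdot\grad u = |\grad u| \ \hbox{ in } \ (t_0,\infty)\times\R^d, \qquad d\geq 2.
\end{equation}
The level sets of $u$ are flame fronts which burn at unit speed while they are carried by a fluid. Throughout, $V$ is a \emph{flow}, meaning a locally Lipschitz field on $\R_t\times\R^d_x$ with $\grad\cdot V=0$. Coercivity of the Hamiltonian fails wherever $|V|\geq1$. The question is whether, and how soon, cancellations in $V$ restore it.

A controlled trajectory is a solution of $\dot X_t=V(t,X_t)+\alpha_t$ with $\alpha$ measurable and $|\alpha_t|\leq1$. The reachable set $R_t(t_0,x_0)$ consists of the positions at time $t$ of the controlled trajectories through $(t_0,x_0)$. We allow $t<t_0$. For a random flow with mean $v$, and $0<\lambda<1$, the \emph{waiting time} $T_\lambda(t_0,x_0)$ is the infimum of the $T>0$ such that
\begin{equation}\label{e.wait}
 B_{\lambda|t|}(x_0+tv)\subset R_{t_0+t}(t_0,x_0) \ \hbox{ for all } \ |t|\geq T.
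\end{equation}
Constant flows show that speeds $\lambda>1$ cannot be expected. If $|v|<\lambda$, then \eref{wait} gives a linearly growing ball centered at $x_0$, which is the delayed form of coercivity.

The most general bound on the waiting time is due to Feldman \cite{Feldman}. Write $\Box_r(x)$ and $Q_r(z)$ for the open cubes of side $r$ centered at $x\in\R^d$ and $z\in\R^{d+1}$, and $\langle V\rangle_Q$ for the mean of $V$ on $Q$. For an integer $N$ he defines
\[ E_N[V;Q_r(z)]=\max_{k\in\Z^{d+1},\ |k|_\infty<N/2}\big|\langle V\rangle_{Q_{r/N}(z+kr/N)}\big| \]
and
\[ r^*_{N,\ep}(z)=\sup\{r>0: E_N[V;Q_r(z)]\geq\ep\}. \]
If $V$ is space-time stationary ergodic with mean zero, this radius is almost surely finite. Theorem 1 of \cite{Feldman} states that, if $V$ is also Lipschitz and $|V|\leq M$, then
\begin{equation}\label{e.feldman}
 T_{c}\leq Cr^*_{N,\ep} \ \hbox{ with } \ \ep=C^{-1}M^{-(d-1)} \ \hbox{ and } \ N=\lceil CM^{5d+2}\rceil,
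\end{equation}
for dimensional constants $c,C$. It is suggested there that unbounded fields with finite moments might be treated, at least under a mixing hypothesis. Our first result settles the unbounded case, and no mixing is needed.

\begin{theorem}\label{t.main}
Let $V$ be a space-time stationary ergodic flow with $\E|V|<\infty$, and let $v=\E[V]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Almost surely, for every $(t_0,x_0)$,
\[ |B_{|t|}(x_0+tv)\setminus R_{t_0+t}(t_0,x_0)|=o(|t|^d) \ \hbox{ as } \ |t|\to\infty. \]
\item Suppose also that
\begin{equation}\label{e.lorentz}
 \int_0^\infty \P(|V|>s)^{\frac1{d+1}}\,ds<\infty.
\end{equation}
Then, almost surely, $T_\lambda(t_0,x_0)<\infty$ for every $\lambda<1$ and every $(t_0,x_0)$.
\end{enumerate}
Conversely, let $Y\geq0$ be any integrable random variable for which the integral in \eref{lorentz} diverges. There is a smooth stationary ergodic flow of mean zero, with $\P(|V|>s)\leq\P(Y>s)$ for all $s$, such that almost surely $T_\lambda(0,0)=\infty$ for every $\lambda>0$.
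\end{theorem}

Thus any moment of order greater than $d+1$ gives a finite waiting time, while the moment of order $d+1$ does not.

The remaining results are deterministic and concern the size of the waiting time. In \eref{feldman} the means must be very small when $M$ is large. In fact they only need to be smaller than the flame speed, and on a much coarser grid.

\begin{theorem}\label{t.grid}
Let $0<\ep<1$ and $0<\lambda<1-\ep$. There is $C=C(d,\ep,\lambda)$ with the following property. If $V$ is a flow with $|V|\leq M$, where $M\geq2$, and
\[ N\geq CM^2\log M, \qquad E_N[V;Q_{10t}(t_0,x_0)]\leq\ep, \]
then $B_{\lambda t}(x_0)\subset R_{t_0\pm t}(t_0,x_0)$. In particular $T_\lambda\leq r^*_{N,\ep}/10$ when $V$ is stationary ergodic with mean zero.
\end{theorem}

This contains \eref{feldman}, because filling a large cube with small ones gives $E_N[V;Q_r]\leq E_{N'}[V;Q_{2r}]+CMN/N'$. If the cubes may be placed anywhere, rather than on a grid, we reach the endpoint speed $1-\ep$ with an explicit error. Set
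\[ \Delta(K,t)=K\log M+K^{2/3}t^{1/3}. \]

\begin{theorem}\label{t.rate}
Let $0\leq\ep<1$, $M\geq2$ and $0<\ell\leq t$, and let $V$ be a flow with $|V|\leq M$. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\langle V\rangle_Q|\leq\ep$ for every cube $Q=Q_\ell(z)\subset Q_{10t}(t_0,x_0)$. Put $K=M^2\ell$.
\item $|\langle V\rangle_Q|\leq\ep$ for every box $Q=I\times\Box_\ell(x)\subset Q_{10t}(t_0,x_0)$ with $\ell\leq|I|\leq2\ell$. Put $K=M\ell$.
\end{enumerate}
Then, with $C=C(d,\ep)$,
\[ B_{(1-\ep)t-C\Delta(K,t)}(x_0)\subset R_{t_0\pm t}(t_0,x_0). \]
\end{theorem}

The next theorem gives matching lower bounds.

\begin{theorem}\label{t.sharp}
There is $c>0$ such that, for $0<\ep<1$ and $M\geq M_0(\ep)$, each of the following occurs for some space-time periodic flow with mean zero and $|V|\leq M$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Given $N\leq cM^2\log M$ and $t>0$: $E_N[V;Q_{10t}(0,0)]=0$, and yet $0\notin R_t(0,0)$.
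\item Given $\ell>0$ and $t\geq K=M^2\ell$: $|\langle V\rangle_{Q_\ell(z)}|\leq\ep$ for all $z$, and
\[ R_t(0,0)\subset\{x_1\leq(1-\ep)t-c\Delta(K,t)\}. \]
\item Given $\ell>0$: $|\langle V\rangle_Q|<\ep$ for every box $Q$ of duration at least $\ell$, and $0\notin R_t(0,0)$ for some $t\geq c\ep M\ell\log M$.
\end{enumerate}
\end{theorem}

So $M^2\log M$ is the exact order in the criterion of \tref{grid}, and both terms of $\Delta$ are exact in \tref{rate}(a).

These criteria use the means at a single scale, whereas $r^*_{N,\ep}$ records them at all larger scales as well. Let $\hat r_{N,\ep}$ be defined like $r^*_{N,\ep}$, with the grid replaced by all boxes $I\times\Box_{r/N}(x)\subset Q_r(z)$ such that $r/N\leq|I|\leq2r/N$. For stationary ergodic flows of mean zero it is again almost surely finite. By \tref{rate}(b), $T_\lambda\leq\hat r_{N,\ep}$ already for $N\geq CM\log M$. A random translate of the flow in \tref{sharp}(iii) shows that no smaller order of $N$ works, for either radius. For $r^*_{N,\ep}$ itself, with $\ep$ fixed, the best $N$ therefore lies between $cM\log M$ and $CM^2\log M$. We do not determine it.

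\subsection{Literature}
Reachability estimates for \eref{geqn} were first developed for the sake of homogenization. Periodic flows were treated by Xin and Yu \cite{XinYu} and by Cardaliaguet, Nolen and Souganidis \cite{CNS}. For steady stationary ergodic flows, Nolen and Novikov \cite{NolenNovikov} bounded travel times in the plane through the stream function, and Cardaliaguet and Souganidis \cite{CS} covered all dimensions. Cooperman \cite{Cooperman1,Cooperman2} obtained quantitative results for steady fields with finite range of dependence.

Burago, Ivanov and Novikov \cite{BIN0,BIN} considered bounded flows whose spatial means are uniformly small. In \cite{BIN} they allowed time dependence and reached every speed below the optimal one. Zhang and Zlato\v{s} \cite{ZZ} used that estimate to prove homogenization under mixing in time. Feldman \cite{Feldman} replaced the uniform hypothesis by local space-time means. For bounded Lipschitz flows, \tref{main}(ii) follows from \eref{feldman} and the device in \cite{BIN} of spending part of the control on a constant drift. What is new in \tref{main} is the range of unbounded flows and its sharpness. \tref{rate}(b) applies under the hypotheses of \cite{BIN} and makes their estimate quantitative. We prove inner bounds only, and make no claim about the existence of a limit shape.

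Several ideas below come from earlier work. We follow \cite{BIN,Feldman} in tracking the local volume of the reachable set and in making forward and backward reachable sets meet. Kryzhevich and Stepanov \cite{KS} perturb a steady flow so that it preserves a slowly varying density, and Burago \cite{Burago} tests steady reachability against controlled fluxes. The corrected weights of \sref{flux} are related to both. Condition \eref{lorentz} is the space-time analogue of Boivin's condition in stationary first passage percolation \cite{Boivin}. The examples of \tref{sharp} rest on the classical Stokes drift.

\section{Notation}\label{s.notation}

Constants $c,C>0$ may change from line to line. They depend only on $d$, except in \sref{flux}, where they may also depend on $\ep$. Balls are open, balls of nonpositive radius are empty, and $\omega_d=|B_1|$. The symbols $\grad$ and $\grad\cdot$ act on $x$ only.

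All hypotheses are preserved by translation and by the time reversal $V\mapsto-V(-t,x)$, so it is enough to prove the results forward in time. For $z=(t_0,x_0)$ let $R(z)=\{(t,x):t\geq t_0,\ x\in R_t(z)\}$. The relation $z'\in R(z)$ is Borel in $(V,z,z')$, since it becomes closed for locally uniform convergence when the trajectory is confined to a given closed ball. A Borel set $S\subset\R^{d+1}$ is \emph{invariant} if $R(z)\subset S$ for all $z\in S$. Each $R(z)$ is invariant. If $S$ is invariant for $V$, then $S/r$ is invariant for $V(r\,\cdot)$.

We write $S_t$ for the time slices of $S$. When $S_t$ has locally finite perimeter, $P_t=|\grad\one_{S_t}|$ is its perimeter measure and $\nu$ is its outer normal. We use compactness, slicing and the sharp Sobolev inequality in $BV$; see \cite{AFP} for background.

Two forms of Wiener's ergodic theorem are needed, see \cite{Wiener} and \cite[Chapter 7]{JKO}. If $f$ is a stationary ergodic field on $\R^{d+1}$ with $\E|f|<\infty$, then almost surely
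\begin{equation}\label{e.ergodic}
 f(r\,\cdot)\rightharpoonup\E[f] \ \hbox{ weakly in $L^1_{loc}$ as } \ r\to\infty,
\end{equation}
and for all $q>0$
\begin{equation}\label{e.maximal}
 \P\Big(\sup_{r>0}\langle|f|\rangle_{Q_r}>q\Big)\leq Cq^{-1}\E|f|.
\end{equation}

\section{General strategy}

Everything is based on a weighted form of the volume growth inequality of \cite{BIN}. For an invariant set $S$ and a weight $\rho\geq0$,
\begin{equation}\label{e.growth}
 \int_{S_t}\rho\,dx-\int_{S_s}\rho\,dx\geq\int_s^t\Big(\int\rho\,dP_\tau+\int_{S_\tau}(\partial_t\rho+V\cdot\grad\rho)\,dx\Big)d\tau.
\end{equation}
In \cite{BIN,Feldman} the weight is the indicator of a cube, and the last term is a flux through its boundary. We treat that term in two other ways.

For \tref{main}, in \sref{cone}, we rescale. The perimeter term makes the rescaled sets compact in $L^1$, so the flux disappears in the limit. Hence an invariant set which fills a positive fraction of one large cone eventually fills almost all of the cone. Stationarity then shows that every $R(z)$ does so. The Lorentz condition is needed only to remove the remaining holes.

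For Theorems \ref{t.grid} and \ref{t.rate}, in \sref{flux}, we choose $\rho$ so that $\partial_t\rho+V\cdot\grad\rho$ is the divergence of a field smaller than $\rho$. The flux is then absorbed by the perimeter pointwise. A moving exponential weight gives half of the desired speed, and a weight shaped like a long tube gives the full speed. The examples are in \sref{examples}.

\subsection{Regularity}
We first justify \eref{growth} without any global bound on $V$.

\begin{lemma}\label{l.growth}
If $S$ is invariant, then $S_t$ has locally finite perimeter for almost every $t$. Moreover \eref{growth} holds for all $s<t$ and every Lipschitz $\rho\geq0$ on $[s,t]\times\R^d$ with bounded support.
\end{lemma}

\begin{proof}
Let $\alpha(\tau,x)$ be smooth with $|\alpha|\leq1$. Choose a bounded Lipschitz field $b$ equal to $V+\alpha$ near the support of $\rho$, and let $\Phi_\tau$ be its flow map started at time $s$. For almost every $x$, the function $q(\tau)=\rho(\tau,\Phi_\tau(x))\det\grad\Phi_\tau(x)$ is nonnegative and Lipschitz, with
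\[ q'=(\partial_t\rho+\grad\cdot(\rho b))(\tau,\Phi_\tau)\det\grad\Phi_\tau. \]
On each component of $\{q>0\}$ the curve $\Phi_\tau(x)$ is a controlled trajectory, so $i(\tau)=\one_S(\tau,\Phi_\tau(x))$ is nondecreasing there. Summing over components gives $\int_s^tiq'\,d\tau\leq i(t)q(t)-i(s)q(s)$. Integrating in $x$,
\begin{equation}\label{e.alpha}
 \int_{S_t}\rho-\int_{S_s}\rho\geq\int_s^t\int_{S_\tau}\big(\partial_t\rho+V\cdot\grad\rho+\grad\cdot(\rho\alpha)\big).
\end{equation}
Now take the supremum over $\alpha$. It follows that $\grad\one_S$ is a locally finite measure on $\R^{d+1}$. By slicing, its total variation is $dP_\tau\,d\tau$, which gives \eref{growth}.
\end{proof}

We record three simple facts. First, every later point of the uncontrolled trajectory from $z$ lies in the interior of $R(z)$. To see this, add a small linear function of time to the trajectory. Second, if $m\geq0$ is bounded and $\delta>0$, then on any interval starting at $s$
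\begin{equation}\label{e.ode}
 m(t)\geq\delta+d\omega_d^{1/d}\int_s^tm^{1-\frac1d}\,d\tau \ \hbox{ for all $t$ implies } \ m(t)\geq\omega_d(t-s)^d.
\end{equation}
This follows by differentiating the $d$-th root of the right hand side of the first inequality. Third, as long as the reachable set stays bounded, we may take $\rho=1$ near it in \eref{growth}. The isoperimetric inequality and the first two facts then give the known bound \cite{NolenNovikov,BIN}
\begin{equation}\label{e.volume}
 |R_t(t_0,x_0)|\geq\omega_d(t-t_0)^d.
\end{equation}

\section{Filling the cone}\label{s.cone}

This section proves parts (i) and (ii) of \tref{main}. The flow $V(t,x+tv)-v$ is stationary ergodic, and its trajectories are $X_t-tv$. So we may assume $v=0$. Define
\[ \cone=\{(t,x):|x|<t\},\qquad\cone_r=\cone\cap\{t<r\},\qquad\Theta_r(S)=\frac{|S\cap\cone_r|}{|\cone_r|}. \]

\begin{lemma}\label{l.compact}
Let $V_n$ be flows with $V_n\rightharpoonup0$ weakly in $L^1_{loc}$, and let $S^n$ be invariant for $V_n$. Along a subsequence $\one_{S^n}\to\one_S$ in $L^1_{loc}$, where $|(z+\cone)\setminus S|=0$ for almost every $z\in S$.
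\end{lemma}

\begin{proof}
Write $u_n=\one_{S^n}$. With a fixed cutoff as weight, \eref{growth} bounds $\grad u_n$ locally as a space-time measure. So if $\theta_h$ is a spatial mollifier, then $u_n-u_n*\theta_h=O(h)$ in $L^1_{loc}$, uniformly in $n$. With translates of $\theta_h$ as weights, \eref{growth} gives
\[ \partial_t(u_n*\theta_h)\geq-|V_n|*|\grad\theta_h|. \]
Since $0\leq u_n*\theta_h\leq1$, these functions are bounded in $BV_{loc}(\R^{d+1})$ for each fixed $h$. This proves the compactness.

The $V_n$ are locally equi-integrable, being weakly convergent in $L^1_{loc}$. Hence $u_nV_n\rightharpoonup0$. Passing to the limit in \eref{alpha} shows that $(\partial_t+\alpha\cdot\grad)\one_S\geq0$ in distributions for every constant $|\alpha|\leq1$. So $\one_S(\cdot+w)\geq\one_S$ almost everywhere for each $w\in\cone$, and Fubini's theorem finishes the proof.
\end{proof}

\begin{lemma}\label{l.density}
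Suppose that $V(r\,\cdot)\rightharpoonup0$ weakly in $L^1_{loc}$, and let $0<\theta<\frac12$. There is $r_0=r_0(\theta,V)$ such that, if $S$ is invariant and $\Theta_r(S)\geq\theta$ for one $r\geq r_0$, then $\Theta_s(S)\to1$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Choose $\Lambda>2$ with $(1-2/\Lambda)^{d+1}>1-\theta$. We claim that, for all large $r$ and all invariant $S$,
\begin{equation}\label{e.step}
 \Theta_r(S)\geq\theta \ \hbox{ implies } \ \Theta_{\mu r}(S)\geq1-\theta \ \hbox{ for } \ \Lambda\leq\mu\leq\Lambda^2.
\end{equation}
If not, rescale a sequence of counterexamples and apply \lref{compact}. The limit set has $\Theta_1\geq\theta$, and $\Theta_\mu\leq1-\theta$ for some $\mu\geq\Lambda$. Up to a null set it contains $z+\cone$ for some $z\in\cone_1$, and therefore contains $(2,0)+\cone$. This gives $\Theta_\mu\geq(1-2/\mu)^{d+1}>1-\theta$, a contradiction.

Iterating \eref{step} gives $\Theta_s(S)\geq1-\theta$ for all $s\geq\Lambda r$. We can then restart at a larger scale with $\theta$ as small as we like.
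\end{proof}

\begin{proof}[Proof of \tref{main}(i)]
By \eref{ergodic}, \lref{density} applies almost surely. Let $\mathcal B$ be the set of $z$ for which $\Theta_r(R(z))$ does not tend to $1$. It is invariant, because $R(z')\subset R(z)$ when $z'\in R(z)$. It is a stationary random set, because a fixed translation changes $\Theta_r$ by $O(1/r)$.

Suppose that $p=\P(0\in\mathcal B)>0$, and put $\theta=p/3$. Almost surely $\Theta_r(\mathcal B)\to p$. So there are $r\geq r_0(\theta,V)$ and a compact set $F\subset\mathcal B\cap\cone_r$ with $|F|>\theta|\cone_r|$. Transport $F$ for a short time by the space-time field $(1,V)$. The image is a compact subset of $\cone_r$ with the same measure, and it is covered by the interiors of the sets $R(z)$, $z\in F$. Take a finite subcover $R(z_1),\dots,R(z_n)$. By \lref{density} its union has density tending to $1$. Hence $\limsup_s\Theta_s(R(z_i))>0$ for some $i$. A second application of \lref{density} gives $z_i\notin\mathcal B$, a contradiction.

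Thus $p=0$, and $\mathcal B$ is almost surely null. A nonempty invariant set has interior points, so $\mathcal B$ is empty. That is, almost surely
\begin{equation}\label{e.full}
 |\cone_t\setminus R(z)|=o(t^{d+1}) \ \hbox{ for every } z.
\end{equation}

To pass to time slices, let $S=R(z)/r$ and $\zeta\in C_c^1(B_1)$ with $0\leq\zeta\leq1$. Averaging \eref{growth} over the initial time,
\[ \int_{S_1}\zeta\geq\frac1h\int_{1-h}^1\int_{S_s}\zeta\,dx\,ds-\int_{1-h}^1\int|V(rs,rx)||\grad\zeta|\,dx\,ds. \]
For small $h$ the right hand side tends to $\int\zeta-h\,\E|V|\int|\grad\zeta|$ as $r\to\infty$. Letting $h\to0$ and then $\zeta\uparrow\one_{B_1}$ gives $|B_r\setminus R_r(z)|=o(r^d)$, which is equivalent to (i).
\end{proof}

\subsection{Removing the holes}
A point can be missed only if its backward reachable set avoids $R(z)$. We rule this out with a local version of \eref{volume}, proved by an iteration of De Giorgi type. For $f\geq0$ and $Z\subset\R^{d+1}$ write
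\[ \|f\|_Z=\int_0^\infty|\{f>s\}\cap Z|^{\frac1{d+1}}\,ds. \]

\begin{lemma}\label{l.seed}
There are dimensional constants $c_0,c_1>0$ such that, if $Z=(0,\tau)\times B_r$ and $\|1+|V|\|_Z\leq c_1r$, then $|R(0,0)\cap Z|\geq c_0\tau^{d+1}$.
\end{lemma}

\begin{proof}
Put $R=R(0,0)$, $f=1+|V|$ and $c_0=2^{-d-1}\omega_d/(d+1)<1$. The integral of $f$ over a subset of $Z$ of measure at most $q$ is bounded by
\[ F(q)=\int_0^\infty\min\{q,|\{f>s\}\cap Z|\}\,ds. \]
For $j\geq0$ define
\[ t_j=2^{-j}\tau,\qquad h_j=\frac{2F(t_j^{d+1})}{c_0t_{j+1}^d},\qquad r_j=\frac r2+\sum_{i\geq j}h_i. \]
Since $\sum_j\min\{t_j,\mu t_j^{-d}\}\leq C\mu^{1/(d+1)}$ for all $\mu\geq0$, we have $\sum_jh_j\leq C\|f\|_Z$. So $r_0\leq r$ if $c_1$ is small. We prove by downward induction that
\begin{equation}\label{e.induction}
 |R\cap((0,t_j)\times B_{r_j})|\geq c_0t_j^{d+1}.
\end{equation}
For large $j$ this follows from \eref{volume}, because $R_t\subset B_{r/2}$ for small $t$.

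Suppose that \eref{induction} holds for $j+1$ and fails for $j$. Let $G(\xi)$ be the integral of $f$ over $R\cap((0,t_j)\times B_\xi)$. Then $G(r_j)\leq F(t_j^{d+1})$, so there is $\xi\in(r_{j+1},r_j)$ at which $G$ is differentiable and $G'(\xi)\leq\frac12c_0t_{j+1}^d$. Let $m(t)=|R_t\cap B_\xi|$. By the case $j+1$ there is $s\leq t_{j+1}$ with $m(s)\geq c_0t_{j+1}^d$.

Let $\zeta$ be the radial cutoff which decreases linearly from $1$ to $0$ on $\xi\leq|x|\leq\xi+h$. The Sobolev inequality for $\zeta\one_{R_t}$ gives
\[ \int\zeta\,dP_t\geq d\omega_d^{1/d}m(t)^{1-\frac1d}-\int_{R_t}|\grad\zeta|. \]
Insert this in \eref{growth} with $\rho=\zeta$, and let $h\to0$. For $s\leq t\leq t_j$ we obtain
\[ m(t)\geq m(s)-G'(\xi)+d\omega_d^{1/d}\int_s^tm^{1-\frac1d}. \]
As $m(s)>G'(\xi)$, \eref{ode} gives $m(t)\geq\omega_d(t-s)^d$. Integrating over $(s,t_j)$ yields \eref{induction} for $j$, a contradiction. The case $j=0$ is the lemma.
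\end{proof}

\begin{proof}[Proof of \tref{main}(ii)]
Let $f=1+|V|$ and $\mathcal M(s)=\sup_r\langle\one_{\{f>s\}}\rangle_{Q_r}$. By \eref{maximal},
\[ \E\big[\mathcal M(s)^{\frac1{d+1}}\big]\leq\int_0^\infty\min\{1,Cq^{-d-1}\P(f>s)\}\,dq\leq C\,\P(f>s)^{\frac1{d+1}}. \]
So \eref{lorentz} implies that $\int_0^\infty\mathcal M(s)^{1/(d+1)}ds<\infty$ almost surely. Fix a realization for which this and \eref{full} hold.

Let $\lambda<1$, $r=(1-\lambda)/2$ and $0<\tau<r$. If $|y|\leq\lambda t$, the cylinder $Z=((1-\tau)t,t)\times B_{rt}(y)$ lies in $\cone_t\subset Q_{2t}$, and $|Z|\leq\tau|Q_{2t}|$. Therefore
\[ \|f\|_Z\leq2t\int_0^\infty\min\{\tau,\mathcal M(s)\}^{\frac1{d+1}}\,ds. \]
By dominated convergence we can fix $\tau$, independent of $(t,y)$, so that this is at most $c_1rt$. Apply \lref{seed} backward in time. The points of $Z$ from which $(t,y)$ can be reached have measure at least $c_0(\tau t)^{d+1}$. By \eref{full}, one of them belongs to $R(z)$ once $t$ is large, uniformly in $y$. Thus $B_{\lambda t}\subset R_t(z)$ for all large $t$. Since $\lambda<1$ is arbitrary, this proves (ii).
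\end{proof}

\section{Absorbing the flux}\label{s.flux}

In this section $|V|\leq M$ with $M\geq2$, the starting point is $(0,0)$, and $T>0$ is a fixed final time. We say that $V$ has an \emph{$(\ep,K)$-decomposition} if, almost everywhere in $[0,T]\times B_{4T}$,
\begin{equation}\label{e.decomp}
 V=\bar V+\partial_t\psi+\grad\cdot\sigma,\qquad|\bar V|\leq\ep,\qquad M|\psi|+|\sigma|\leq K.
\end{equation}
Here $\psi$ is a Lipschitz divergence free vector field, $\sigma$ is a Lipschitz skew-symmetric matrix field, and $\bar V$ is Lipschitz in $x$. We use the operator norm for $\sigma$ and the convention $(\grad\cdot\sigma)_i=\sum_j\partial_j\sigma_{ij}$. Note that $\grad\cdot\bar V=0$, and that the definition is unaffected by rotations and by the reversal $V\mapsto-V(T-t,x)$.

\begin{proposition}\label{p.main}
If $V$ has an $(\ep,K)$-decomposition with $\ep<1$ and $K>0$, then
\[ B_{(1-\ep)T-C\Delta(K,T)}\subset R_T(0,0). \]
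\end{proposition}

We first deduce the theorems from the proposition.

\begin{proof}[Proof of Theorems \ref{t.grid} and \ref{t.rate}]
Write $T$ for the time $t$ of the statements. For $\Lambda>0$ let $W(t,x)=\langle V(t,\cdot)\rangle_{\Box_\Lambda(x)}$, which is a flow. Since $\grad\cdot V=0$, we have $V-W=\grad\cdot\sigma$ with
\[ \sigma_{ij}(t,x)=\frac1{\Lambda^d}\int_{\Box_\Lambda}\int_0^1(y_iV_j-y_jV_i)(t,x+sy)\,ds\,dy,\qquad|\sigma|\leq CM\Lambda. \]

For \tref{rate} take $\Lambda=\ell$ and
\[ \bar V(t)=\frac1\ell\int_\ell^{2\ell}W(t+h)\,dh,\qquad\psi(t)=-\frac1\ell\int_\ell^{2\ell}\int_t^{t+h}W(s)\,ds\,dh. \]
Then $W=\bar V+\partial_t\psi$ and $|\bar V|\leq\ep$ on $[0,T]\times B_{4T}$. Also $|\psi|\leq2M\ell$ in case (a), and $|\psi|\leq2\ell$ in case (b). So $V$ has an $(\ep,CK)$-decomposition, and \pref{main} applies.

For \tref{grid} put $\ell=10T/N$, $\delta=(1-\ep-\lambda)/2$ and $\Lambda=2dM\ell/\delta$. The lower bound on $N$ ensures that $\Lambda\leq T$. On each time interval $[t_k,t_k+\ell)$ of the grid, let $\bar V$ be the time average of $W$ and let $\psi(t)=\int_{t_k}^t(W-\bar V)$. Then $\psi$ is Lipschitz and $|\psi|\leq2M\ell$. Up to a fraction $2d\ell/\Lambda$ of its volume, the box $[t_k,t_k+\ell)\times\Box_\Lambda(x)$ is a union of grid cubes. Hence $|\bar V|\leq\ep+\delta$. This is an $(\ep+\delta,K)$-decomposition with $K=CM^2T/(\delta N)$. If $N/(M^2\log M)$ is large enough in terms of $d,\ep,\lambda$, the error in \pref{main} is at most $\delta T$.
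\end{proof}

\subsection{Corrected weights}
From now on assume \eref{decomp}, and set
\[ a=1-\ep,\qquad L=40\sqrt d\,K/a,\qquad T_0=C_1L\log M, \]
where $C_1=C_1(d,\ep)$ will be chosen large. We may assume $T\geq2T_0$, since otherwise \pref{main} is empty for large $C$. Fix $\chi\in C_c^\infty(B_{4T})$ with $0\leq\chi\leq1$, $\chi=1$ on $B_{3T}$ and $|\grad\chi|\leq2/T$.

\begin{lemma}\label{l.weight}
On $[s,t]\times\R^d\subset[0,T]\times\R^d$ let $\varphi>0$ be locally $C^{1,1}$ and let $J$ be locally Lipschitz, with
\begin{equation}\label{e.admissible}
 \partial_t\varphi+\grad\cdot J=0,\qquad|J|\leq\tfrac a2\varphi,\qquad|\grad\varphi|,\,|\partial_t\varphi|\leq\tfrac{\sqrt d}L\varphi.
\end{equation}
Put $\rho=\varphi-\psi\cdot\grad\varphi$ and $\beta=2K(|\grad\varphi|+|\partial_t\varphi|)$. Then $|\rho-\varphi|\leq\beta\leq a\varphi/10$. For any invariant $S$, the mass $m(\tau)=\int_{S_\tau}\chi\rho$ satisfies
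\begin{equation}\label{e.mass}
 m(t)-m(s)\geq\int_s^t\Big(\int\chi\,(a\varphi-\beta-J\cdot\nu)\,dP_\tau-\frac{CM}T\int_{|x|>3T}\varphi\,dx\Big)d\tau.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\rho$ and $\beta$ follow from the choice of $L$. Since $V$, $\bar V$ and $\psi$ are divergence free and $\sigma$ is skew,
\begin{align*}
 \partial_t\rho&=-\partial_t\psi\cdot\grad\varphi-\grad\cdot(J+\psi\,\partial_t\varphi),\\
 V\cdot\grad\rho&=\partial_t\psi\cdot\grad\varphi+\grad\cdot\big(\varphi\bar V-\sigma\grad\varphi-(\psi\cdot\grad\varphi)V\big).
\end{align*}
Adding, $\partial_t\rho+V\cdot\grad\rho=\grad\cdot g$, where
\[ g=-J+\varphi\bar V-\psi\,\partial_t\varphi-\sigma\grad\varphi-(\psi\cdot\grad\varphi)V. \]
Apply \eref{growth} with the weight $\chi\rho$. By the divergence theorem the integrand in time is
\[ \int\chi\,(\rho+g\cdot\nu)\,dP_\tau+\int_{S_\tau}(\rho V-g)\cdot\grad\chi\,dx. \]
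Finally \eref{decomp} gives $\rho+g\cdot\nu\geq a\varphi-\beta-J\cdot\nu$ and $|\rho V-g|\leq CM\varphi$.
\end{proof}

Note that $a\varphi-\beta-J\cdot\nu\geq\frac25a\varphi$ everywhere. Both of our weights are built from the probability densities
\[ k(s)=\frac1{\pi L}\sech\frac sL,\qquad\kappa_n(x)=\prod_{i=1}^nk(x_i). \]
They satisfy $|k'|\leq k/L$ and $\int_{|s|}^\infty k\leq2Lk(s)$. By the second bound, on any interval $I$,
\[ \int_I\int_I|f(s)-f(s')|k(s)k(s')\,ds\,ds'\leq4L\int_I|f'|k\,ds. \]
Apply this one coordinate at a time, and approximate $\one_F$ by smooth functions. For a cube $\Box\subset\R^d$ and a set $F$ of finite perimeter in it, the result is
\begin{equation}\label{e.cheeger}
 \int_\Box\kappa_d\,d|\grad\one_F|\geq\frac cL\int_{\Box\cap F}\kappa_d\int_{\Box\setminus F}\kappa_d.
\end{equation}

\subsection{Reaching half of the speed}

\begin{lemma}\label{l.half}
Suppose that $(s,y),(s',y')\in[0,T]\times B_{2T}$, that $s'-s\geq T_0$, and that $|y'-y|\leq\frac a2(s'-s)$. Then $(s',y')\in R(s,y)$.
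\end{lemma}

\begin{proof}
Let $\gamma$ be the affine path with $\gamma(s)=y$ and $\gamma(s')=y'$. The pair $\varphi=\kappa_d(x-\gamma(t))$, $J=\gamma'\varphi$ satisfies \eref{admissible}. Take $S=R(s,y)$ in \lref{weight}. The cube $\Box=\Box_{T/\sqrt d}(\gamma(t))$ lies in $B_{3T}$. Put
\[ p(t)=\int_{S_t\cap\Box}\varphi,\qquad\delta=\int_{\R^d\setminus\Box}\varphi\leq Ce^{-cT/L}\leq CM^{-cC_1}. \]
Then $0.9p\leq m\leq1.1(p+\delta)$. By \eref{mass}, \eref{cheeger} and $T\geq L$,
\begin{equation}\label{e.logistic}
 m(t_2)-m(t_1)\geq\frac1L\int_{t_1}^{t_2}\big(cp(1-\delta-p)-CM\delta\big)\,dt.
\end{equation}

At time $s_1=s+L/M$ the reachable set lies in $B_{2L}(\gamma(s_1))$, where $\chi=1$ and $\varphi\geq cL^{-d}$. So \eref{volume} gives $m(s_1)\geq m_1:=cM^{-d}$, and we may take $m_1\leq0.6$. By choosing $C_1$ large we make $M\delta/m_1$ as small as we wish. Whenever $m_1/2\leq m\leq0.6$, we then have $m/2\leq p\leq2/3$, and the integrand in \eref{logistic} is at least $c_2m$. Here $c_2>0$ does not depend on $C_1$. We claim that
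\[ m(t)\geq\mu(t):=\min\{0.6,\ m_1e^{c_2(t-s_1)/(2L)}\} \ \hbox{ for } \ s_1\leq t\leq s'. \]
Suppose that $m(t_2)<\mu(t_2)$, and let $t_1=\sup\{t\in[s_1,t_2]:m(t)\geq\mu(t)\}$. By \eref{logistic}, $m$ is the sum of a nondecreasing function and a linear one. Hence $m(t_1)\geq\mu(t_1)$, and $\mu/2\leq m<\mu$ just after $t_1$. There \eref{logistic} makes $m$ grow at rate at least $c_2\mu/(2L)\geq\mu'$, a contradiction.

For $C_1$ large we have $\mu=0.6$ at the time $\bar t=(s+s')/2$. Therefore $R_{\bar t}(s,y)$ has measure at least $0.6/1.1>\frac12$ for the probability density $\varphi(\bar t,\cdot)$. By time reversal, so does $R_{\bar t}(s',y')$. The two sets must meet.
\end{proof}

\subsection{Reaching the full speed}
If a point is not reached, the front must cross every line of a tube joining it to the origin. This gives a lower bound on the perimeter with the sharp constant.

\begin{proof}[Proof of \pref{main}]
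Let $R=R(0,0)$, and suppose that $y\notin R_T$ and $D=|y|\leq T$. We must show that $D\geq aT-C\Delta(K,T)$. Rotate so that $y=De_1$, and write $x=(x_1,x')$ and $\nu=(\nu_1,\nu')$. For $T_0\leq t\leq T-T_0$ put $h=\min\{t,T-t\}$. By \lref{half},
\begin{equation}\label{e.ends}
 B_{ah/2}(0)\subset R_t \ \hbox{ and } \ B_{ah/2}(y)\cap R_t=\emptyset.
\end{equation}

The tube has width $w(t)=L^{1/3}h^{2/3}$. For $C_1$ large, $w\leq ah/4$ and $|w'|=\frac23(L/h)^{1/3}\leq a/6$. Fix a smooth probability density $\theta$ supported in the unit ball of $\R^{d-1}$, and let $\theta_w=w^{1-d}\theta(\cdot/w)$. Define
\[ \zeta(x_1)=\sech\frac{\dist(x_1,[0,D])}L,\qquad\eta(t,\cdot)=\theta_{w(t)}*\kappa_{d-1}, \]
and
\[ \varphi=\zeta\eta,\qquad J=\Big(0,\ \zeta\,\frac{w'}w\,(x'\theta_w)*\kappa_{d-1}\Big). \]
Then $\partial_t\varphi+\grad\cdot J=0$ and $|J|\leq|w'|\varphi$. Placing the derivatives on $\kappa_{d-1}$ verifies the rest of \eref{admissible}, separately for $t\leq T/2$ and for $t\geq T/2$. Placing them on $\theta_w$ instead gives
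\begin{equation}\label{e.eta}
 \int(|\grad\eta|+|\partial_t\eta|)\,dx'\leq C/w.
\end{equation}

We apply \lref{weight} with $S=R$. The perimeter term in \eref{mass} has a nonnegative integrand, so we may restrict it to the cylinder $\{0<x_1<D,\ |x'|<ah/2\}$. There $\chi=\zeta=1$. The functions $A=a\eta-\beta$ and $B=|w'|\eta$ depend only on $(t,x')$ in this cylinder, and $A\geq0.9a\eta\geq B$. By Cauchy--Schwarz,
\[ a\varphi-\beta-J\cdot\nu\geq A-B|\nu'|\geq\sqrt{A^2-B^2}\,|\nu_1|\geq(A-B^2/A)|\nu_1|. \]
By \eref{ends}, the function $\one_{R_t}(\cdot,x')$ has variation at least $1$ on $(0,D)$ whenever $|x'|<ah/2$. Slicing in the direction $e_1$ and using \eref{eta}, we get for almost every $t$
\begin{align*}
 \int\chi\,(a\varphi-\beta-J\cdot\nu)\,dP_t&\geq\int_{|x'|<ah/2}(A-B^2/A)\,dx'\\
 &\geq a-Ce^{-ch/L}-CK/w-C|w'|^2\\
 &\geq a-C(L/h)^{2/3}.
\end{align*}
Next, $\int_{|x|>3T}\varphi\leq CTe^{-cT/L}$. So the last term of \eref{mass} contributes at most $CMTe^{-cT/L}\leq CL$ in total, because $T\geq C_1L\log M$. Integrating in time,
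\[ m(T-T_0)\geq a(T-2T_0)-CL^{2/3}T^{1/3}-CL. \]
On the other hand, $\grad\cdot\psi=0$ and $\int\varphi\,dx=D+\pi L$. So at every time
\[ m\leq\int\chi\rho=\int\chi\varphi+\int\varphi\,\psi\cdot\grad\chi\leq(1+2K/T)(D+\pi L)\leq D+CL. \]
Comparing the last two estimates gives $D\geq aT-C\Delta(K,T)$.
\end{proof}

\section{Lower bounds and examples}\label{s.examples}

\subsection{Stokes drift}
A flow whose time average vanishes at every point can still carry particles steadily in one direction. We use this to hold back the whole reachable set.

\begin{proof}[Proof of \tref{sharp}]
Let $A=M/2$ be large, let $T\geq A^2$, and put $I_k=[(2k-1)\pi,(2k+1)\pi]$. Given widths $w_k>0$, define $g_k(s)=A\max\{-1,\min\{1,s/w_k\}\}$ and
\[ U(t,x)=-g_k(x_2)\sin t\ e_1+A\cos t\ e_2 \ \hbox{ for } \ t\in I_k. \]
This is a flow, since $\sin t$ vanishes at the ends of $I_k$. It satisfies
\begin{equation}\label{e.zero}
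 |U|\leq\sqrt2A \ \hbox{ and } \ \int_{I_k}U(t,x)\,dt=0 \ \hbox{ for all } k,x.
\end{equation}

Let $X$ be a controlled trajectory from $(0,0)$. Its second coordinate is $A\sin t+\xi(t)$, where $\xi(t)=\int_0^t\alpha_2$. Suppose that $I_k\subset[0,T]$, and put $\xi_k=\xi(2k\pi)$. Since $|\xi-\xi_k|\leq\pi$ on $I_k$ and $g_k$ is nondecreasing,
\begin{equation}\label{e.stokes}
\begin{split}
 \int_{I_k}U_1(t,X_t)\,dt&\leq\frac{2\pi^2A}{w_k}-\int_{I_k}\big(g_k(\xi_k+A\sin t)-g_k(\xi_k)\big)\sin t\,dt\\
 &\leq\frac{2\pi^2A}{w_k}-\frac{\pi A^2}{w_k}\one_{\{|\xi_k|+A\leq w_k\}}.
\end{split}
\end{equation}
The two incomplete periods in $[0,T]$ contribute at most $3\pi A$. We choose the widths according to the size of $T$.

\emph{Case 1: $T\leq A^2\log^3A$.} Take $w_k=2\pi|k|+A^{3/2}$. As $|\xi_k|\leq2\pi k$, the indicator in \eref{stokes} equals $1$. The sum of $1/w_k$ over the complete periods is at least $c\log A$. Hence
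\begin{equation}\label{e.case1}
 X_T\cdot e_1\leq T-2c_3A^2\log A
\end{equation}
for an absolute constant $c_3>0$.

\emph{Case 2: $T>A^2\log^3A$.} Take $w_k=w=(AT)^{2/3}$, so that
\[ A^2T/w=w^2/T=A^{4/3}T^{1/3}\geq A^2. \]
If $|\xi|\leq w/2$ on $[0,T]$, the indicator is again $1$, and $X_T\cdot e_1\leq T-cA^2T/w$. Otherwise $\int_0^T|\alpha_2|\geq w/2$. Then $\int_0^T\alpha_1\leq T-\frac12\int_0^T\alpha_2^2\leq T-w^2/(8T)$, while by \eref{stokes} the flow contributes at most $CAT/w+CA$. Either way $X_T\cdot e_1\leq T-cA^{4/3}T^{1/3}$.

In both cases we have shown that
\begin{equation}\label{e.delay}
 R_T(0,0)\subset\{x_1\leq T-c\Delta(M^2,T)\}.
\end{equation}
Only the region $0\leq t\leq T$, $|x_2|\leq2T$ is visited. So in $g_k(x_2)$ we may replace $x_2$ by a periodic Lipschitz function which equals $x_2$ on $[-2T,2T]$. In Case 1 we may also replace $|k|$ by $\dist(k,n\Z)$, with an integer $n\geq T$. Then $U$ is space-time periodic, and it has mean zero by \eref{zero}. Each part of the theorem is invariant under $V\mapsto V(r\,\cdot)$, so we are free to choose the unit of length.

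For (i), let $q$ be the least odd positive integer such that $T=2\pi qN/10\geq A^2$. Then $T\leq\max\{3A^2,N\}\leq c_3A^2\log A$, and \eref{case1} gives $0\notin R_T(0,0)$. The grid in $Q_{10T}$ has mesh $2\pi q$, so its time intervals are unions of the $I_k$. Thus $E_N[U;Q_{10T}]=0$.

For (iii), take $T=c_3A^2\log A$ and $\ell=20A/\ep$. By \eref{zero}, $|\int_IU\,dt|<20A$ for every interval $I$, which gives the bound on the means. Again $0\notin R_T(0,0)$, and $T\geq c\ep M\ell\log M$.

For (ii), take $\ell=2\pi$ and $T=t$. The mean of $U$ over any time interval of length $2\pi$ is at most $\delta$, where $\delta=0$ in Case 2 and $\delta=2\pi A^{-1/2}$ in Case 1. This is because $\|g_{k+1}-g_k\|_\infty\leq\delta$. For $M\geq M_0(\ep)$ we have $\delta\leq\ep$. Let
\[ V=U-(\ep-\delta)b(x_2)e_1, \]
where $b$ is periodic and Lipschitz, has mean zero, satisfies $|b|\leq1$, and equals $1$ on $[-2T,2T]$. Then $|V|\leq M$, and its means on cubes of side $\ell$ are at most $\ep$. The added term translates $R_T(0,0)$ by $-(\ep-\delta)Te_1$. Since $\delta T\leq2\pi A^{3/2}\log^3A$ is negligible compared with $\Delta(M^2,T)$, (ii) follows from \eref{delay}.
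\end{proof}

\subsection{Heavy tails}
Shortly before its final time a backward reachable set is small, so little fluid has to move in order to carry it far away.

\begin{proof}[Proof of the converse in \tref{main}]
For $0<\theta<1$ let
\[ y(\theta)=\inf\{s\geq0:\P(Y>s)\leq\theta^{d+1}\}. \]
This function is finite and nonincreasing, and $y(\theta)>s$ exactly when $\theta<\P(Y>s)^{1/(d+1)}$. By the hypothesis on $Y$, it is not integrable near $0$. Fix a divergence free $W\in C_c^\infty(B_2;\R^d)$ with $W=e_1$ on $B_1$.

Given $D>0$, we can choose $b\in C_c^\infty((0,\frac14))$ with $0\leq\|W\|_\infty b(\tau)\leq y(4\tau)$ and $\int b=D$. Put $\gamma(\tau)=-e_1\int_0^\tau b$, and define a smooth block on $[0,1]\times\R^d$ by
\[ U^D(1-\tau,x)=b(\tau)\sum_{n\in\Z^d}W\Big(\frac{x-\gamma(\tau)-n}\tau\Big). \]
The summands have disjoint supports. The block is divergence free and $\Z^d$-periodic, has spatial mean zero, and vanishes near $t=0$ and $t=1$. If $|U^D|>s$, then $4\tau<q:=\P(Y>s)^{1/(d+1)}$. Hence
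\begin{equation}\label{e.tail}
 |\{|U^D|>s\}\cap[0,1]^{d+1}|\leq\int_0^{q/4}(4\tau)^d\,d\tau\leq\P(Y>s).
\end{equation}
For any control, the trajectory ending at $(1,0)$ is $X_{1-\tau}=\gamma(\tau)-\int_{1-\tau}^1\alpha$. Indeed, this curve stays within distance $\tau$ of $\gamma(\tau)$, where $U^D=b(\tau)e_1$. So every such trajectory has $|X_0+De_1|\leq1$.

Set $M_0=0$, and define inductively
\[ D_k=4^k(1+M_{k-1})+\sqrt d+2,\qquad M_k=\max_{j\leq k}\|U^{D_j}\|_\infty. \]
Let $(k_n)_{n\in\Z}$ be independent with $\P(k_n=k)=2^{-k}$ for $k\geq1$. Let $(\vartheta,\xi)$ be independent of them and uniform in $[0,1)^{d+1}$. Put
\[ V(t,x)=U^{D_{k_n}}(t+\vartheta-n,x-\xi) \ \hbox{ for } \ n\leq t+\vartheta<n+1. \]
This is a smooth stationary flow. It is ergodic, since space translations act transitively on $\xi\in\R^d/\Z^d$ and time translations act as the suspension of a Bernoulli shift. By \eref{tail} its tail is bounded by that of $Y$. In particular it is integrable, and its mean is zero.

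We have $\P(4^{k_j}<n \hbox{ for all } 0\leq j\leq n)\leq(1-n^{-1/2})^n$, which is summable. The sequence $(k_n)_{n\geq0}$ is almost surely unbounded. So there are almost surely infinitely many $n$ with
\[ k_n>\max_{0\leq j<n}k_j \ \hbox{ and } \ n\leq4^{k_n}. \]
For such an $n$ write $k=k_n$. At time $n-\vartheta$, every trajectory from $(0,0)$ satisfies $|X|\leq4^k(1+M_{k-1})$. At the same time, every trajectory ending at $(n+1-\vartheta,\xi)$ satisfies $|X|\geq D_k-\sqrt d-1$, which is larger. Hence the fixed point $\xi$ lies outside $R_t(0,0)$ for arbitrarily large $t$, and $T_\lambda(0,0)=\infty$ for every $\lambda>0$.
\end{proof}

\end{document}
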